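\documentclass[twoside]{IEEEtran}
\usepackage{booktabs}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Information-maximizing codes for the symmetric channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Hamming codes maximize mutual information across the $q$-ary
symmetric channel, at every noise level and among all codes of the same size
and block length, linear or not. In fact, their output distribution is
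majorized by that of every competitor. It follows that the cosets of a
Hamming code leak the least information on the wiretap channel, both in
Shannon's sense and for every R\'enyi order. Pathegama and Barg proved this
for orders $2$ and $\infty$ and asked about the remaining orders, especially
Shannon's. For a larger class, containing all perfect codes and the extended
Hamming and Golay codes, we prove optimality for every order $\alpha\ge2$,
and for Shannon information when the noise is large enough. Finally, we show
that universal optimality for pair potentials does not imply optimality for
any finite positive order other than $2$.
\end{abstract}

\begin{IEEEkeywords}
Perfect codes, mutual information, majorization, wiretap channel.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Perfect codes minimize the probability of a decoding error on the symmetric
channel, because their decoding regions are balls. Mutual information is
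harder to optimize. It depends nonlinearly on the whole output distribution,
and it is not determined by the distances between pairs of codewords. In this
paper we prove that Hamming codes maximize it nevertheless, and that they
simultaneously minimize every convex measure of how far the output is from
uniform.

Write $\FF_q$ for an alphabet of size $q\ge2$, which need not be a field
unless we discuss linear codes, and write $\abs{x-y}$ for Hamming distance in
$\FF_q^n$. The \emph{symmetric channel} with crossover probability $p$ has
transition matrix
\[
T(x,y)=(1-p)^{n-\abs{x-y}}\Big(\frac{p}{q-1}\Big)^{\abs{x-y}}.
\]
Throughout, $0<p<1-1/q$. For a code $\C\subseteq\FF_q^n$ of size $N$, let
\[
F_\C(y)=\sum_{x\in\C}T(x,y).
\]
Then $P_\C=F_\C/N$ is the output distribution when a uniformly random
codeword is sent. For a convex function $\Phi\colon(0,\infty)\to\RR$, set
\[
\E_\Phi(\C)=\sum_{y\in\FF_q^n}\Phi(F_\C(y)).
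\]

The main examples are $\Phi_1(z)=z\ln z$ and $\Phi_\alpha(z)=z^\alpha/(\alpha-1)$
for positive $\alpha\ne1$. When $N$ is fixed, the R\'enyi divergence of order
$\alpha$ of $P_\C$ from the uniform distribution is an increasing function of
$\E_{\Phi_\alpha}(\C)$. In particular, minimizing $\E_{\Phi_1}$ is the same
as maximizing the output entropy, and hence the mutual information between
input and output. Taking $\Phi(z)=\abs{z-N/q^n}$ gives a multiple of the
total variation distance.

\begin{definition}
A code $\C$ is \emph{majorization optimal} if $\E_\Phi(\C)\le\E_\Phi(\C')$
for every code $\C'$ with the same alphabet, length, and size, every convex
$\Phi$, and every $p$.
\end{definition}

By the theorem of Hardy, Littlewood, and P\'olya (see \cite{MOA}), this says
that $P_\C$ is majorized by every $P_{\C'}$.

The same quantities measure secrecy in Wyner's wiretap channel \cite{W75}
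with a noiseless main channel. Partition $\FF_q^n$ into cells of size $N$,
for example the cosets of a linear code. To send a uniformly random message
$M$, transmit a random word from the corresponding cell. An eavesdropper
receives a version $Z$ of this word through the symmetric channel, and the
\emph{leakage} of order $\alpha$ is the R\'enyi divergence
\[
I_\alpha(M;Z)=D_\alpha(P_{MZ}\,\|\,P_M\times P_Z).
\]
For $\alpha=1$ it is Shannon's mutual information. Linear codes with small
Shannon leakage have been sought by computer \cite{Z14}, and the asymptotic
behavior of $P_\C$ is the subject of code smoothing \cite{PB23}.

The closest earlier work is that of Pathegama and Barg \cite{PB26}. A code is
\emph{universally optimal} if it minimizes the energy of every completely
monotonic pair potential among codes of its size. Hamming, Golay, and MDS
codes have this property, by results of Ashikhmin and Barg \cite{AB99} and
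Cohn and Zhao \cite{CZ14}. Pathegama and Barg showed that for coset schemes
$I_2$ and $I_\infty$ are determined by such energies, so that universally
optimal codes minimize them. They left open whether anything similar holds
for other orders, and they singled out the problem of obtaining optimality
results for Shannon information. (For erasure channels such results were
already known; see the introduction of \cite{PB26}.)

We give both a positive and a negative answer. The positive answer applies to
the following codes, which are special cases of perfect weighted coverings
\cite{CHLL}.

\begin{definition}\label{def:perfect}
Let $1\le s\le n$ and $c\ge1$ be integers. A code $\C\subseteq\FF_q^n$ is
\emph{$(s,c)$-perfect} if for every word $y$,
\[
\#\{x\in\C:\abs{x-y}<s\}+\frac1c\,\#\{x\in\C:\abs{x-y}=s\}=1.
\]
\end{definition}

The case $c=1$ is that of perfect $s$-error-correcting codes.
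Table~\ref{tab:codes} lists further examples; see \cite{MS} for their
constructions.

\begin{table*}
\centering
\caption{Some $(s,c)$-perfect codes. In the second row, the parity-check
matrix lists each point of projective space $c$ times. In the last row, its
columns form a hyperoval.}\label{tab:codes}
\begin{tabular}{lccccc}
\toprule
Name & $q$ & $n$ & $N$ & $s$ & $c$\\
\midrule
Hamming & prime power & $(q^m-1)/(q-1)$ & $q^{n-m}$ & $1$ & $1$\\
Repeated Hamming checks & prime power & $c(q^m-1)/(q-1)$ & $q^{n-m}$ & $1$ & $c$\\
Extended Hamming & $2$ & $2^m$ & $2^{n-m-1}$ & $2$ & $n/2$\\
\midrule
Binary Golay & $2$ & $23$ & $2^{12}$ & $3$ & $1$\\
Extended binary Golay & $2$ & $24$ & $2^{12}$ & $4$ & $6$\\
Ternary Golay & $3$ & $11$ & $3^6$ & $2$ & $1$\\
Extended ternary Golay & $3$ & $12$ & $3^6$ & $3$ & $4$\\
\midrule
Hyperoval checks & power of $2$ & $q+2$ & $q^{q-1}$ & $2$ & $n/2$\\
\bottomrule
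\end{tabular}
\end{table*}

\begin{theorem}\label{thm:hamming}
Every $(1,c)$-perfect code is majorization optimal. In particular, for every
$p$, a Hamming code maximizes mutual information among all codes of its
length and size, and the only other maximizers are the perfect codes with the
same parameters.
\end{theorem}

Theorem~\ref{thm:hamming} is the case $s=1$ of the next result, in which the
distance hypothesis of part (a) is then vacuous.

\begin{theorem}\label{thm:main}
Let $\C\subseteq\FF_q^n$ be $(s,c)$-perfect, and let $\C'\subseteq\FF_q^n$
have the same size $N$. Then $\E_\Phi(\C)\le\E_\Phi(\C')$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $\Phi$ is convex, and $\C'$ has minimum distance at least $2s-1$;
\item[(b)] $\Phi$ is differentiable and strictly convex, and $\Phi'$ is
convex;
\item[(c)] $\Phi(z)=z\ln z$, and $\min_yP_\C(y)\ge1/(q^n+N)$.
\end{enumerate}
In each case, if $\Phi$ is strictly convex, then equality holds if and only
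if $\C'$ is $(s,c)$-perfect.
\end{theorem}

Part (b) covers $\Phi_\alpha$ for all $\alpha\ge2$. The hypothesis of part
(c) holds for the extended Hamming code of length $n$ when
$p\ge\ln(4n+2)/n$, and for the binary Golay code when $p\ge0.35$.

\begin{corollary}\label{cor:wiretap}
Let $\C$ be a linear $(s,c)$-perfect code. Among all partitions of $\FF_q^n$
into cells of size $\abs{\C}$, the cosets of $\C$ minimize $I_\alpha(M;Z)$
for every $p$ and every $\alpha\in[2,\infty]$. If $s=1$, they do so for every
$\alpha\in(0,\infty]$, including $\alpha=1$. For any $s$, they minimize
$I_1(M;Z)$ under the hypothesis of Theorem~\ref{thm:main}(c).
\end{corollary}

The negative answer is that these conclusions do not hold for universally
optimal codes in general.

\begin{theorem}\label{thm:mds}
For every prime $q\ge23$, there are linear $[6,3,4]$ codes $\C_0$ and $\C_1$
over $\FF_q$ with the following property. For every $p$, the cosets of $\C_1$
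have strictly smaller leakage than those of $\C_0$ when $0<\alpha<2$, and
strictly larger leakage when $2<\alpha<\infty$.
\end{theorem}

Both codes are MDS, so they are universally optimal and have the same
distance distribution. Thus $2$ is the only finite positive order for which
universal optimality guarantees minimal leakage, and the only one for which
the distance distribution determines the leakage.

Our proof of Theorem~\ref{thm:main} splits $F_{\C'}$ into a constant, a sum
of bumps centered at the codewords, and an error term that vanishes for
$(s,c)$-perfect codes. We show that the error term is nonnegatively
correlated with the bumps, and we then apply convexity. The splitting comes
from polynomial interpolation with a remainder of known sign, a technique
used for pair energies by Cohn and Kumar \cite{CK07} and, in Hamming space,
by Cohn and Zhao \cite{CZ14}. When $s=1$, our correlation inequality reduces
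to the known optimality of these codes for an exponential pair potential
\cite{AB99,CZ14}, and the additional step is the use of convexity. When
$s\ge2$, we need a correlation inequality for each radius less than $s$, and
we must also control overlapping bumps.

\section{Ball polynomials}\label{sec:balls}

Fix $s$ and $c$. We regard functions on $\FF_q^n$ as column vectors, with
inner product $\ip{f}{g}=\sum_yf(y)g(y)$, and we write $\one$ for the
constant function $1$.

Let $A$ be the adjacency matrix of the Hamming graph, which is regular of
degree $D=n(q-1)$. Let $B_r$ be the matrix whose $(x,y)$ entry is $1$ if
$\abs{x-y}\le r$ and $0$ otherwise, with $B_{-1}=0$, and let
\[
W=B_{s-1}+\frac1c(B_s-B_{s-1}).
\]
A code is $(s,c)$-perfect exactly when its indicator function $f$ satisfies
$Wf=\one$. With $v_r=\binom nr(q-1)^r$, summing this equation gives
\begin{equation}\label{eq:count}
N\Big(v_0+\dots+v_{s-1}+\frac{v_s}{c}\Big)=q^n.
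\end{equation}

This gives a quick check of Table~\ref{tab:codes}. The first two rows and the
perfect Golay codes are immediate from the definitions. In every other row,
the minimum distance is $2s$, we have $c=n/s$, and \eqref{eq:count} holds.
A word within distance $s-1$ of one codeword is then at distance greater than
$s$ from all others. Moreover, the codewords at distance $s$ from a word
differ from it on disjoint sets of coordinates, so there are at most $c$ of
them. Hence $Wf\le\one$, and \eqref{eq:count} forces equality.

Let $k_r=(n-r)(q-1)$. Counting the neighbors of a word that lie in a given
ball shows that
\[
AB_r=k_rB_{r-1}+(D-k_r-r-1)B_r+(r+1)B_{r+1}.
\]
Set $m_r=r+1$ for $r<s-1$ and $m_{s-1}=cs$. Define polynomials
$\beta_0,\dots,\beta_s$ by $\beta_{-1}=0$, $\beta_0=1$, and
\begin{equation}\label{eq:rec}
t\beta_r=k_r\beta_{r-1}+(D-k_r-m_r)\beta_r+m_r\beta_{r+1}
\end{equation}
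for $0\le r<s$. Then $\beta_r(A)=B_r$ for $r<s$. Since
$B_s=cW-(c-1)B_{s-1}$, we also have $\beta_s(A)=W$. We write $L=\beta_s$ and
denote its leading coefficient by $\kappa>0$. For $c=1$, it is the Lloyd
polynomial \cite[Ch.~6]{MS}, up to a linear change of variable.

Let $J$ be the $s\times s$ tridiagonal matrix, indexed by $0,\dots,s-1$, with
\[
J_{r,r-1}=k_r,\quad J_{r,r}=D-k_r-m_r,\quad J_{r,r+1}=m_r.
\]
The entries adjacent to the diagonal are positive. Therefore a diagonal
similarity makes $J$ symmetric, and its eigenvalues are real and simple.
Call them $x_1>\dots>x_s$. By \eqref{eq:rec}, the characteristic polynomial
of the leading $r\times r$ submatrix of $J$ is $m_0\cdots m_{r-1}\beta_r$. In
particular, $L(t)=\kappa\prod_i(t-x_i)$.

\begin{lemma}\label{lem:newton}
For $0\le r<s$,
\[
\beta_r(t)=\sum_{k=0}^r\theta_k\prod_{i=1}^k(t-x_i)
\]
with $\theta_0,\dots,\theta_{r-1}\ge0$ and $\theta_r>0$.
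\end{lemma}

\begin{proof}
Let $y_1>\dots>y_r$ be the zeros of $\beta_r$. Cauchy's interlacing theorem
gives $y_j\le x_j$. Write $\pi_k=\prod_{i=1}^k(t-x_i)$. For $k<j$,
\[
(t-y_j)\pi_k=\pi_{k+1}+(x_{k+1}-y_j)\pi_k,
\]
and $x_{k+1}\ge x_j\ge y_j$. By induction on $j$, the product
$(t-y_1)\cdots(t-y_j)$ is $\pi_j$ plus a nonnegative combination of
$\pi_0,\dots,\pi_{j-1}$. Take $j=r$ and multiply by the leading coefficient
of $\beta_r$, which is positive.
\end{proof}

We write $\varphi[t_0,\dots,t_k]$ for the divided differences of a function
$\varphi$, allowing repeated nodes. The standard facts about them that we use
can be found in \cite{dB05}.

\begin{lemma}\label{lem:interp}
For every entire function $\varphi$ and every $0\le r<s$,
\[
\varphi(t)\beta_r(t)=\sum_{j=0}^{s-1}\varphi(J)_{rj}\,\beta_j(t)
+\frac{L(t)}{\kappa}\,(\varphi\beta_r)[x_1,\dots,x_s,t].
\]
\end{lemma}

\begin{proof}
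Since $L(x_i)=0$, the recurrence \eqref{eq:rec} says that
$(\beta_0(x_i),\dots,\beta_{s-1}(x_i))^{\mathsf T}$ is an eigenvector of $J$
with eigenvalue $x_i$. It is therefore an eigenvector of $\varphi(J)$ with
eigenvalue $\varphi(x_i)$. Thus the sum over $j$, which has degree less than
$s$, interpolates $\varphi\beta_r$ at $x_1,\dots,x_s$. The last term is
Newton's formula for the remainder.
\end{proof}

\section{Decomposing the output distribution}\label{sec:decomp}

Let $\rho=1-pq/(q-1)$, and define $\tau>0$ by $\rho=e^{-q\tau}$. The channel
replaces each symbol by a uniformly random one with probability $1-\rho$.
Computing one coordinate at a time shows that
\[
T=E(A),\qquad\text{where }E(t)=e^{\tau(t-D)}.
\]
Apply Lemma~\ref{lem:interp} with $\varphi=E$ and $r=0$ to get
\begin{equation}\label{eq:split}
E(t)=\sum_{j=0}^{s-1}\gamma_j\beta_j(t)+L(t)R(t),
\end{equation}
where $\gamma_j=E(J)_{0j}$ and $R(t)=E[x_1,\dots,x_s,t]/\kappa$.

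\begin{lemma}\label{lem:positive}
Each $\gamma_j$ is positive, the entries of $R(J)$ are nonnegative, and every
divided difference of $R$ at real nodes is positive.
\end{lemma}

\begin{proof}
The matrix $J$ is irreducible and has nonnegative off-diagonal entries, so
every entry of $e^{\sigma J}$ is positive for $\sigma>0$. This proves the
first claim. By the Hermite--Genocchi formula,
\[
R(t)=\frac{\tau^s}{\kappa}\int
e^{\tau(\lambda_0t+\lambda_1x_1+\dots+\lambda_sx_s-D)}\,d\lambda,
\]
where the integral is over the simplex $\lambda_i\ge0$, $\sum_i\lambda_i=1$.
Hence $R(t)=\int_0^\tau e^{\sigma t}\,d\mu(\sigma)$ for a nonzero positive
measure $\mu$ with no mass at $0$. This proves the second claim. It also
shows that $R$ and all its derivatives are positive on $\RR$, and the third
claim follows from the mean value theorem for divided differences.
\end{proof}

Now let $\C'$ be any code whose size $N$ satisfies \eqref{eq:count}, and let
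$f$ be its indicator function. Define
\[
h=Wf-\one\qquad\text{and}\qquad u=R(A)h.
\]
Then $h=0$ if and only if $\C'$ is $(s,c)$-perfect. In general,
\eqref{eq:count} gives $\ip{\one}{h}=0$. Substituting $A$ into
\eqref{eq:split} and using $A\one=D\one$, we obtain
\[
F_{\C'}=R(D)\one+\sum_{j=0}^{s-1}\gamma_jB_jf+u.
\]
Put $a=R(D)>0$, and put $b_r=\gamma_r+\dots+\gamma_{s-1}$ for $r<s$ and
$b_r=0$ for $r\ge s$. Then $b_0>b_1>\dots>b_s=0$, and
\begin{equation}\label{eq:decomp}
F_{\C'}(y)=a+\sum_{x\in\C'}b_{\abs{x-y}}+u(y).
\end{equation}
The numbers $a$ and $b_r$ do not depend on $\C'$. For an $(s,c)$-perfect code
$\C$ we have $u=0$, and the balls of radius $s-1$ about the codewords are
disjoint. So $F_\C$ takes the value $a+b_r$ at $Nv_r$ words for each $r<s$,
and the value $a$ at all remaining words, including those at distance $s$
from a codeword.

The following inequality is the main step of the proof.

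\begin{proposition}\label{prop:corr}
For $0\le r<s$, we have $\ip{B_rf}{u}\ge0$. Equality holds if and only if
$\C'$ is $(s,c)$-perfect.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:interp} with $\varphi=R$ gives
\[
R\beta_r=\sum_{j=0}^{s-1}R(J)_{rj}\,\beta_j+LQ,
\]
where $Q(t)=(R\beta_r)[x_1,\dots,x_s,t]/\kappa$. Multiplying a function by
$t-x_i$ removes the node $x_i$ from its divided difference. Therefore, by
Lemmas~\ref{lem:newton} and~\ref{lem:positive},
\[
\kappa\,Q(t)=\sum_{k=0}^r\theta_k\,R[x_{k+1},\dots,x_s,t]>0
\]
for all real $t$. In particular, the symmetric matrix $Q(A)$ is positive
definite.

Since $R(A)$ is symmetric and $L(A)f=\one+h$,
\begin{align*}
\ip{B_rf}{u}&=\ip{(R\beta_r)(A)f}{h}\\
&=\sum_{j=0}^{s-1}R(J)_{rj}\ip{B_jf}{h}+\ip{Q(A)(\one+h)}{h}\\
&=\sum_{j=0}^{s-1}R(J)_{rj}\ip{B_jf}{h}+\ip{Q(A)h}{h},
\end{align*}
where the last step uses $Q(A)\one=Q(D)\one$ and $\ip{\one}{h}=0$.

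If $j<s$ and $(B_jf)(y)\ne0$, then some codeword lies within distance $s-1$
of $y$, so $(Wf)(y)\ge1$ and $h(y)\ge0$. Hence $\ip{B_jf}{h}\ge0$. Every term
above is thus nonnegative, and the last is positive unless $h=0$. If $h=0$,
then $u=0$.
\end{proof}

\section{Convexity and optimality}\label{sec:convex}

Let $\C$ and $\C'$ be as in Theorem~\ref{thm:main}, and keep the notation of
Section~\ref{sec:decomp} for $\C'$. Let $\Phi$ be convex, let $\Phi'$ denote
its right derivative, and for $z>-a$ set
\[
G(z)=\Phi(a+z)-\Phi(a)-\Phi'(a)z.
\]
Then $G$ is convex and nonnegative, $G(0)=0$, and its right derivative $g$ is
nondecreasing with $g(0)=0$. Both $F_\C$ and $F_{\C'}$ sum to $N$, so
\begin{equation}\label{eq:diff}
\begin{split}
&\E_\Phi(\C')-\E_\Phi(\C)\\
&\qquad=\sum_yG(F_{\C'}(y)-a)-N\sum_{r<s}v_rG(b_r).
\end{split}
\end{equation}

For a word $y$, its \emph{local list} $z_1,\dots,z_k$ consists of the numbers
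$b_{\abs{x-y}}$, as $x$ ranges over the codewords of $\C'$ with
$\abs{x-y}<s$. The list may be empty. Optimality reduces to an inequality in
one variable for these lists.

\begin{proposition}\label{prop:criterion}
Suppose that every local list satisfies
\begin{equation}\label{eq:local}
G(z)\ge\sum_iG(z_i)+\Big(\sum_ig(z_i)\Big)\Big(z-\sum_iz_i\Big)
\end{equation}
for all $z>-a$. Then $\E_\Phi(\C')\ge\E_\Phi(\C)$. If $\Phi$ is strictly
convex, equality holds if and only if $\C'$ is $(s,c)$-perfect.
\end{proposition}

\begin{proof}
Apply \eqref{eq:local} at $y$ with $z=F_{\C'}(y)-a$, which exceeds $-a$. By
\eqref{eq:decomp}, $z-\sum_iz_i=u(y)$. Also,
\[
\sum_ig(z_i)=\sum_{r<s}\big(g(b_r)-g(b_{r+1})\big)(B_rf)(y).
\]
When we sum over $y$, the terms $G(z_i)$ add up to $N\sum_{r<s}v_rG(b_r)$.
So \eqref{eq:diff} gives
\[
\E_\Phi(\C')-\E_\Phi(\C)\ge\sum_{r<s}\big(g(b_r)-g(b_{r+1})\big)\ip{B_rf}{u}.
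\]
The coefficients are nonnegative, and they are positive if $\Phi$ is strictly
convex. Proposition~\ref{prop:corr} now proves the inequality and shows that
equality forces $\C'$ to be $(s,c)$-perfect in the strictly convex case.
Conversely, if $\C'$ is $(s,c)$-perfect, then $F_{\C'}$ is a rearrangement of
$F_\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify \eqref{eq:local} in each case.

In case (a), a local list has at most one entry. For an empty list,
\eqref{eq:local} says that $G\ge0$. For a single entry, it says that $G$ lies
above a supporting line.

In cases (b) and (c), $g$ is an increasing bijection from $[0,\infty)$ to
itself. For $\psi\ge0$, let
\[
G^*(\psi)=\int_0^\psi g^{-1}(t)\,dt.
\]
Young's inequality gives $G(z)\ge\psi z-G^*(\psi)$ for all $z>-a$, with
equality when $\psi=g(z)$. Write $\psi_i=g(z_i)$ and take
$\psi=\sum_i\psi_i$. Then \eqref{eq:local} follows from
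\begin{equation}\label{eq:pairs}
G^*\Big(\sum_i\psi_i\Big)-\sum_iG^*(\psi_i)\le\sum_{i\ne j}\psi_iz_j.
\end{equation}

In case (b), $g^{-1}$ is concave and vanishes at $0$, so it is subadditive.
Hence
\begin{align*}
&G^*(\psi_1+\dots+\psi_i)-G^*(\psi_1+\dots+\psi_{i-1})\\
&\qquad=\int_0^{\psi_i}g^{-1}(\psi_1+\dots+\psi_{i-1}+t)\,dt\\
&\qquad\le\psi_i(z_1+\dots+z_{i-1})+G^*(\psi_i).
\end{align*}
Summing over $i$ proves \eqref{eq:pairs}.

In case (c), $g(z)=\ln(1+z/a)$ and $G^*(\psi)=a(e^\psi-1-\psi)$. Put
$w_i=z_i/a$. Summing $F_\C$ over all words gives
$N=q^na+N\sum_{r<s}v_rb_r$, and the hypothesis says that $a\ge N/(q^n+N)$.
Therefore
\[
\sum_iz_i\le\sum_{r<s}v_rb_r=1-\frac{q^na}{N}\le a,
\]
so $\sum_iw_i\le1$. Let $S_j$ be the $j$-th elementary symmetric function of
the $w_i$. After division by $a$, the left side of \eqref{eq:pairs} is
\[
\prod_i(1+w_i)-1-\sum_iw_i=\sum_{j\ge2}S_j.
\]
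We have $\binom j2S_j\le S_2S_{j-2}$ and $S_{j-2}\le1/(j-2)!$, so
$S_j\le2S_2/j!$. Thus this sum is at most $2(e-2)S_2\le\frac32S_2$. On the
other hand, $\ln(1+w)\ge w-w^2/2$ for $w\ge0$, so the right side of
\eqref{eq:pairs} divided by $a$ is
\[
\sum_{i\ne j}w_j\ln(1+w_i)\ge\sum_{i<j}w_iw_j\Big(2-\frac{w_i+w_j}{2}\Big)
\ge\frac32S_2.
\]
This proves \eqref{eq:pairs} in the last case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wiretap}]
The transmitted word is uniformly distributed on $\FF_q^n$, and hence so is
$Z$. Conditioned on the message, $Z$ has distribution $P_{\C'}$, where $\C'$
is the corresponding cell. For $0<\alpha<\infty$, it follows that
$I_\alpha(M;Z)$ is an increasing function of the sum of
$\E_{\Phi_\alpha}(\C')$ over all cells. Every coset of $\C$ is
$(s,c)$-perfect, so Theorem~\ref{thm:main} applies to each term. Here
$\Phi_\alpha''(z)=\alpha z^{\alpha-2}$, so $\Phi_\alpha$ is always strictly
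convex and has a convex derivative when $\alpha\ge2$. The case
$\alpha=\infty$ follows by taking a limit.
\end{proof}

It remains to check the two ranges of $p$ stated in the introduction. For a
binary linear code, $\rho=1-2p$ and
\[
2^nP_\C(y)=\sum_{w\in\C^\perp}(-1)^{w\cdot y}\rho^{\abs{w}}.
\]
By Section~\ref{sec:decomp}, the minimum is attained at every word $y$ of
weight $s$.

For the extended Hamming code, the dual consists of $0$, the all-ones word,
and $2n-2$ words of weight $n/2$. When $y$ has weight $2$, the first two
words have sign $+1$ and all the signs sum to $0$. The minimum is therefore
$(1-\rho^{n/2})^2$, and we need it to be at least $2n/(2n+1)$. This holds if
$\rho^{n/2}\le1/(4n+2)$. Since $\rho^{n/2}\le e^{-pn}$, it suffices that
$p\ge\ln(4n+2)/n$.

For the binary Golay code, the dual has $506$, $1288$, and $253$ words of
weights $8$, $12$, and $16$. Summing $(-1)^{w\cdot y}$ over the $1771$ words
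$y$ of weight $3$ gives $-21$, $11$, and $-21$, respectively. The minimum is
therefore
\[
1-6\rho^8+8\rho^{12}-3\rho^{16}\ge1-6\rho^8.
\]
This exceeds $2048/2049$ when $\rho\le0.3$, that is, when $p\ge0.35$.

\section{Codes with the same distance distribution}\label{sec:mds}

In this section we prove Theorem~\ref{thm:mds}. Choose six distinct elements
$t\in\FF_q$, and let $\C$ be the code whose parity-check matrix has the
columns $(1,t,t^2)^{\mathsf T}$. Any three columns are independent, so $\C$
is a $[6,3,4]$ code. Regard the columns as six points on a conic in the
projective plane, and call the $15$ lines joining them \emph{chords}.

A point other than the six lies on at most three chords, because two chords
through it cannot share an endpoint. Let $N_i$ be the number of such points
on exactly $i$ chords. Counting points, incidences, and pairs of chords with
no common endpoint gives
\begin{equation}\label{eq:moments}
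\begin{split}
N_0+N_1+N_2+N_3&=q^2+q-5,\\
N_1+2N_2+3N_3&=15(q-1),\\
N_2+3N_3&=45.
\end{split}
\end{equation}
These equations leave $N_3$ undetermined.

\begin{lemma}\label{lem:arcs}
If $q\ge23$ is prime, the six elements can be chosen so that $N_3=0$, and
they can also be chosen so that $N_3>0$.
\end{lemma}

\begin{proof}
For $t\in\{\pm1,\pm2,\pm3\}$, the three chords joining $t$ to $-t$ all pass
through $(0,1,0)$, so $N_3>0$.

To obtain $N_3=0$, fix any five elements. Among the corresponding points
there are $15$ pairs of chords with no common endpoint. For each pair, join
the intersection of the two chords to the unused fifth point. This line
contains at most one further point of the conic. As $q>5+15$, we can choose a
sixth element that lies on none of these lines. Three concurrent chords
counted by $N_3$ would use all six points, and the chord through the sixth
point would be one of these lines. Hence $N_3=0$.
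\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
Let $\C_0$ have $N_3=0$, and let $\C_1$ have $N_3=\ell>0$. By
\eqref{eq:moments}, passing from $\C_0$ to $\C_1$ changes
$(N_0,N_1,N_2,N_3)$ by $\ell(-1,3,-3,1)$.

For either code, $F_\C(y)$ is the probability that the noise has the same
syndrome as $y$. Generate the noise by choosing a random set $I$ of
coordinates, each included independently with probability $1-\rho$, and
placing uniformly random symbols there. Given $I$, the syndrome is uniform on
the span of the columns in $I$. Suppose the syndrome of $y$ represents a
point other than the six, lying on $i$ chords. Then $F_\C(y)=\xi+i\eta$,
where
\[
\xi=\frac{\Pr(\abs{I}\ge3)}{q^3}\qquad\text{and}\qquad
\eta=\frac{(1-\rho)^2\rho^4}{q^2}.
\]
The value of $F_\C$ at the zero syndrome is the same for both codes. So is
its value at each of the six points, since each lies on exactly five chords.

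Every projective point accounts for $(q-1)q^3$ words $y$. Consequently
$\E_\Phi(\C_1)-\E_\Phi(\C_0)$ equals $\ell(q-1)q^3$ times
\[
\Phi(\xi+3\eta)-3\Phi(\xi+2\eta)+3\Phi(\xi+\eta)-\Phi(\xi).
\]
This third difference equals $\eta^3\Phi'''(z)$ for some $z>0$. For every
$\alpha>0$, including $\alpha=1$, we have
$\Phi_\alpha'''(z)=\alpha(\alpha-2)z^{\alpha-3}$. So the difference is
negative for $\alpha<2$ and positive for $\alpha>2$. All cosets of a code
have the same value of $\E_\Phi$, and the theorem follows as in the proof of
Corollary~\ref{cor:wiretap}.
\end{proof}

\section{Further questions and generalizations}\label{sec:further}

Our results for $s=1$ are complete, but those for $s\ge2$ are not. We have
not proved that $(s,c)$-perfect codes with $s\ge2$ are majorization optimal,
or even that they maximize Shannon information for every $p$. For example,
Theorem~\ref{thm:main} shows that a code could beat the binary Golay code
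only if $p<0.35$ and its minimum distance is at most $4$. The obstacle is
that \eqref{eq:local} fails for $z\ln z$ when many large bumps overlap.
Removing it would seem to require a version of Proposition~\ref{prop:corr}
that can ignore dense clusters of codewords.

Theorem~\ref{thm:hamming} compares uniform distributions on codes. Does a
Hamming code still maximize mutual information among all input distributions
supported on $N$ words? One can also ask about other symmetric channels, such
as the binary-input Gaussian channel. There the output density of a Hamming
code takes more than two values, and our argument does not apply.

Finally, the proof of Theorem~\ref{thm:main} uses the Hamming graph only
through its regularity, the recurrence for $AB_r$, and the formula
$T=e^{\tau(A-D)}$. Every distance-regular graph has such a recurrence, with
$k_r$ and $r+1$ replaced by its intersection numbers. The theorem therefore
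holds for $(s,c)$-perfect codes in any distance-regular graph, when the noise
is continuous-time simple random walk and $q^n$ is replaced by the number of
vertices.

\end{document}
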